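\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\snd}[1]{{!!}{#1}}
\newcommand{\rcv}[1]{{??}{#1}}
\newcommand{\proc}{\mathcal{P}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\card}{\mathit{card}}
\newcommand{\CCpos}{CC[$\geq 1$]}
\newcommand{\ptime}{\textsc{PTime}}
\newcommand{\np}{\textsc{NP}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\npspace}{\textsc{NPSpace}}

\title{A Short Proof of the Cost of Parameterized Reachability in Mobile Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Delzanno, Sangnier, Traverso and Zavattaro proved that reachability in mobile ad hoc networks is \ptime-complete for queries on the presence of states, \np-complete when absence can also be tested, and \pspace-complete for exact cardinalities. We give a simpler proof of the whole classification. The main step builds an execution by assigning to each node a path in a layered graph, with no replication of executions and no invariant on the number of nodes in a state. It also shows that $2|Q|$ nodes suffice for every presence or absence query on a protocol with set of states $Q$.
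\end{abstract}

\section{Introduction}

In a mobile ad hoc network, an unknown number of nodes run the same finite-state protocol. A message reaches the current neighbors of its sender, and the links may change at any time. This model comes from \cite{DSZ10}. Delzanno, Sangnier, Traverso and Zavattaro \cite{DSTZ} classified its reachability problems according to what the query can say about the final configuration. The problem is \ptime-complete if the query can only require states to be present, \np-complete if it can also require them to be absent, and \pspace-complete if it fixes the number of nodes in every state.

In this paper we reprove these three results, with both upper and lower bounds. Most of the work in \cite{DSTZ} goes into the first two upper bounds. A configuration is abstracted by its set of states, and a sequence of sets must then be turned back into an execution. This is done one step at a time. Each step uses up nodes, so enough copies of every state must be kept available, and the surplus must be removed when a state has to become empty.

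We instead choose the entire history of each node in advance. A sequence of sets, together with the moves between them, is a layered graph without dead ends. We take one path through a broadcast of each step and one path to each final state, and we let one node follow each path. Every reception then has a sender, and every node ends in a permitted state. This argument (Lemma~\ref{lem:paths}) serves for both upper bounds.

The lower bounds also become shorter. The \pspace-hardness proof of \cite{DSTZ} simulates a 1-safe Petri net with a controller that waits for acknowledgments. We simulate a Turing machine directly, with two families of rules. Acknowledgments are unnecessary, because a lost message stops the network forever. The only outside results we use are the completeness of SAT and of path systems, and Savitch's theorem.

\medskip\noindent
{\bf Related Work.}
The abstraction by sets and the saturation algorithm are due to \cite{DSTZ}. The conference version \cite{DSTZ12} also treats richer counting constraints, which we do not consider.

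Later work justifies such abstractions in several ways. Bertrand, Bouyer and Majumdar \cite{BBM} repeatedly apply a \emph{copycat} lemma, which adds to an execution a node imitating another one. They obtain a linear bound on the number of nodes needed to cover a state. Chini, Meyer and Saivasan \cite{CMS}, who study cycles, start with exponentially many nodes and maintain two invariants. The shortest argument we know that handles absence is that of Eichler, Jacobs and Weil-Kennedy \cite{EJW}, which applies to a wider class of systems. It allows several senders in one step, as we do. It proves that steps are forward and backward compatible with an ordering on configurations, and then runs an induction that enlarges, at each step, the execution already built. Lemma~\ref{lem:paths} needs no ordering, compatibility property or copycat lemma, and it never modifies an execution. It also leads to a linear bound on the number of nodes for queries with absence tests, which we have not seen stated before.

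Several ingredients are borrowed. Lemma~\ref{lem:short} keeps a state occupied between its first and last occurrences. This idea is used by Waldburger \cite{Wal} for shared memory and is close to the two-phase normal forms of \cite{DSTZ,Fou,CMS}. Waldburger also notes that the query alone causes \np-hardness. Viewing an execution as a family of trajectories is central to the pruning technique of Esparza, Raskin and Weil-Kennedy \cite{ERW}, and layered graphs of moves occur in population control \cite{BDGGG}. Simulating a tape with one process per cell is classical; see \cite{Suz,ERW}.

\section{The Model of Mobile Ad Hoc Networks}

\subsection{Syntax and semantics}

We recall the model of \cite{DSTZ}.

\begin{definition}
A \emph{process} $\proc=\tuple{Q,\Sigma,R,Q_0}$ consists of finite sets $Q$ of states and $\Sigma$ of messages, a set $Q_0\subseteq Q$ of initial states, and a set $R$ of rules. A rule is a \emph{broadcast} $\tuple{q,\snd{a},q'}$ or a \emph{reception} $\tuple{q,\rcv{a},q'}$, with $q,q'\in Q$ and $a\in\Sigma$.
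\end{definition}

Every state has a reception for every message. When we list none for $q$ and $a$, the rule $\tuple{q,\rcv{a},q}$ is understood.

A \emph{configuration} $\gamma$ is a finite undirected graph whose nodes are labeled by states, and $L(\gamma)$ is the set of labels that occur in it. It is \emph{initial} if $L(\gamma)\subseteq Q_0$. There are two kinds of transitions, and both preserve the set of nodes.
\begin{description}
\item[Broadcast] For some $a\in\Sigma$, one node changes its state by a rule labeled $\snd{a}$, and each of its neighbors changes its state by a rule labeled $\rcv{a}$. The other nodes and the edges are unchanged.
\item[Movement] The edges are replaced arbitrarily, and the labels are unchanged.
\end{description}
An \emph{execution} is a finite sequence of transitions from an initial configuration. A configuration is \emph{reachable} if some execution ends in it.

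\subsection{Parameterized Reachability Problems}

The class CC of \emph{constraints} is generated from the atoms $\#q\geq 1$ and $\#q=0$, for $q\in Q$, by $\wedge$ and $\vee$. Its subclass \CCpos\ uses only atoms of the first kind. A set $S\subseteq Q$ satisfies $\#q\geq 1$ if $q\in S$, and it satisfies $\#q=0$ if $q\notin S$. The parameterized reachability problem (PRP) is the following.
\begin{description}
\item[Input:] A process $\proc$ and a constraint $\varphi$.
\item[Output:] Yes, if $L(\gamma)$ satisfies $\varphi$ for some reachable configuration $\gamma$.
\end{description}

\subsection{Diagrams}

A \emph{move} is a rule of $R$ or an \emph{idle move} $\tuple{q,\varepsilon,q}$ with $q\in Q$. For a set $M$ of moves, $\src(M)$ and $\tgt(M)$ are the sets of their source states and of their target states.

\begin{definition}
A \emph{round} on a message $a$ is a set of moves with labels in $\{\snd{a},\rcv{a},\varepsilon\}$ that contains at least one broadcast. A \emph{diagram} of length $n\geq 0$ is a sequence $S_0,M_1,S_1,\ldots,M_n,S_n$ in which $S_0\subseteq Q_0$ and each $M_i$ is a round with
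\begin{equation}\label{eq:diagram}
\src(M_i)=S_{i-1}\qquad\text{and}\qquad\tgt(M_i)=S_i .
\end{equation}
We say that the diagram \emph{ends in} $S_n$.
\end{definition}

We view a diagram as a graph with layers $S_0,\ldots,S_n$, where $M_i$ is the set of edges from layer $i-1$ to layer $i$. By a \emph{path} we mean a path from layer $0$ to layer $n$. By \eqref{eq:diagram}, every vertex outside the first layer has an incoming edge, and every vertex outside the last layer has an outgoing edge. Hence \emph{every vertex and every edge lies on a path}.

\begin{lemma}\label{lem:paths}
Diagrams and executions are related as follows.
\begin{description}
\item[(i)] If $\gamma$ is reachable, then some diagram ends in $L(\gamma)$.
\item[(ii)] If a diagram of length $n$ ends in $T$, then $T=L(\gamma)$ for a reachable configuration $\gamma$ with $n+|T|$ nodes.
\end{description}
\end{lemma}

\begin{proof}
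(i) For each broadcast transition of an execution, collect the moves made by all the nodes, using idle moves for those that take no part. This is a round whose sources and targets are the label sets before and after the transition. Movements do not change the label set.

(ii) For each $i\in\{1,\ldots,n\}$ choose a path through a broadcast of $M_i$, and for each $q\in T$ choose a path ending in $q$. Create one node for each of these $n+|T|$ choices, labeled by the first state of its path. This configuration is initial.

For $i=1,\ldots,n$, we make every node perform the $i$-th move of its path. By the choice of paths, this move is a broadcast for at least one node. Connect one such node to exactly the nodes whose $i$-th move is a reception. All these moves concern the same message, so a single broadcast transition performs them. Then delete all edges, and let the other nodes whose $i$-th move is a broadcast perform it one at a time. After $n$ rounds every node is at the end of its path, so the set of labels is exactly $T$.
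\qed
\end{proof}

\section{PRP for constraints in \CCpos}

We begin with the lower bound.

\begin{proposition}\label{prop:p}
PRP for constraints in \CCpos\ is \ptime-hard.
\end{proposition}

\begin{proof}
We use the path system problem, which is \ptime-complete under logarithmic-space reductions \cite{Cook74}. Its input is a finite set $X$, a subset $A\subseteq X$, a relation $H\subseteq X^3$ and an element $t\in X$. It asks whether $t\in D$, where $D$ is the least superset of $A$ such that $x,y\in D$ and $(x,y,z)\in H$ imply $z\in D$.

Take $Q=\Sigma=X$, $Q_0=A$, the constraint $\#t\geq 1$, and the rules
\[
\tuple{x,\snd{x},x}\quad\text{for }x\in X,
\qquad
\tuple{y,\rcv{x},z}\quad\text{for }(x,y,z)\in H .
\]
Only a node in state $x$ can send $x$, so all labels stay in $D$ during an execution. Conversely, suppose that a diagram ends in $S$, with $x,y\in S$ and $(x,y,z)\in H$. The two displayed rules and the idle moves on $S$ form a round from $S$ to $S\cup\{z\}$. Starting from $S_0=A$, we thus obtain a diagram ending in $D$. By Lemma~\ref{lem:paths}, the PRP instance is positive exactly when $t\in D$.
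\qed
\end{proof}

For the upper bound, let $M(S,a)$ be the set of all moves with source in $S$ and label in $\{\snd{a},\rcv{a},\varepsilon\}$. It contains the idle moves on $S$, so
\[
\src(M(S,a))=S\subseteq\tgt(M(S,a)).
\]
Algorithm~\ref{alg:sat} is the saturation procedure of \cite{DSTZ}, applied to one message at a time. Each iteration enlarges $S$, so it runs in polynomial time.

\begin{algorithm}[htbp]\footnotesize
\caption{Computing the largest reachable set of labels}
\label{alg:sat}
\begin{algorithmic}
\STATE $S:=Q_0$
\WHILE{there is $a\in\Sigma$ such that $M(S,a)$ is a round and $\tgt(M(S,a))\neq S$}
\STATE $S:=\tgt(M(S,a))$
\ENDWHILE
\STATE return $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sat}
The output $S^*$ of Algorithm~\ref{alg:sat} is the label set of some reachable configuration, and it contains the label set of every reachable configuration.
\end{lemma}

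\begin{proof}
The iterations form a diagram ending in $S^*$. If $M$ is a round on $a$ with $\src(M)\subseteq S^*$, then $M\subseteq M(S^*,a)$. The latter set is therefore a round, and the exit condition gives $\tgt(M)\subseteq S^*$. Since $Q_0\subseteq S^*$, no diagram leaves $S^*$. Both claims now follow from Lemma~\ref{lem:paths}.
\qed
\end{proof}

\begin{theorem}
PRP for constraints in \CCpos\ is \ptime-complete.
\end{theorem}

\begin{proof}
These constraints are monotone, so by Lemma~\ref{lem:sat} it suffices to evaluate the constraint on $S^*$. Hardness is Proposition~\ref{prop:p}.
\qed
\end{proof}

\section{Complexity of PRP}

With absence tests, the lower bound needs no communication.

\begin{proposition}\label{prop:np}
PRP for constraints in CC is \np-hard.
\end{proposition}

\begin{proof}
Satisfiability of formulas in conjunctive normal form is \np-complete \cite{Cook71}. Given such a formula, let $Q=Q_0$ consist of its variables and one extra state, and take no broadcast rules. Replace each literal $x$ by $\#x\geq 1$ and each literal $\neg x$ by $\#x=0$. A set $S$ satisfies this constraint exactly when the formula holds under the valuation whose true variables are those in $S$. Every valuation arises in this way from an initial configuration, namely one labeled by its true variables and the extra state.
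\qed
\end{proof}

For the upper bound, it remains to bound the length of a diagram.

\begin{lemma}\label{lem:short}
A shortest diagram ending in $T$ has length at most $2|Q|-|T|$.
\end{lemma}

\begin{proof}
Take such a diagram, of length $n$. For each state $q$ that occurs in it, let $S_i$ and $S_j$ be the first and last layers containing $q$. Add $q$ to all layers between them, and add $\tuple{q,\varepsilon,q}$ to $M_{i+1},\ldots,M_j$. This preserves \eqref{eq:diagram} and changes neither $S_0$ nor $S_n$. We obtain a shortest diagram ending in $T$ in which the layers containing any given state are consecutive.

Two successive layers must differ, since otherwise the round between them could be deleted. So in every round some state appears or disappears. Each state appears at most once and disappears at most once, and the states of $T$ never disappear. Hence $n\leq |Q|+(|Q|-|T|)$.
\qed
\end{proof}

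\begin{theorem}
PRP for constraints in CC is \np-complete. Moreover, every positive instance is witnessed by an execution with at most $2|Q|$ nodes.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:paths} and~\ref{lem:short}, an instance is positive if and only if some diagram ends in a set $T$ satisfying $\varphi$ and has length $n\leq 2|Q|-|T|$. Such a diagram can be guessed and checked in polynomial time. Lemma~\ref{lem:paths}(ii) turns it into an execution with $n+|T|\leq 2|Q|$ nodes. Hardness is Proposition~\ref{prop:np}.
\qed
\end{proof}

\section{Complexity of Cardinality Reachability}

The cardinality reachability problem (CRP) prescribes the final number of nodes in each state.
\begin{description}
\item[Input:] A process $\proc$ and a function $\card:Q\to\mathbb{N}$.
\item[Output:] Yes, if some reachable configuration has exactly $\card(q)$ nodes labeled $q$, for every $q\in Q$.
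\end{description}
The results below hold whether the numbers are written in unary or in binary.

\begin{proposition}\label{prop:pspace}
CRP is \pspace-hard, even if $\card$ takes only the values $0$ and $1$.
\end{proposition}

\begin{proof}
Fix a language in \pspace\ and a deterministic one-tape Turing machine for it, with transition function $\delta$. We make the usual normalizations. On input $w$, the head stays within cells $1,\ldots,m$, where $m$ is polynomial in $|w|$, and it moves by $d\in\{-1,+1\}$ at each step. The machine accepts if and only if its starting configuration $C_{\mathrm{in}}$ leads to the configuration $C_{\mathrm{acc}}$ with accepting state, blank tape and head on cell $1$.

The process has a state $(i,c)$, meaning that cell $i$ holds the symbol $c$, and a state $(i,c,s)$, meaning that in addition the head is on this cell in machine state $s$. A machine configuration $C$ is thus a set $[C]$ of $m$ states, one for each position. The messages are the pairs $(j,s)$. With all positions in $\{1,\ldots,m\}$, the rules are
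\[
\begin{array}{l@{\qquad}l}
\tuple{(i,c,s),\ \snd{(i+d,s')},\ (i,c')} & \text{if }\delta(s,c)=(s',c',d),\\[3pt]
\tuple{(j,c),\ \rcv{(j,s)},\ (j,c,s)} & \text{for all }j,c,s .
\end{array}
\]
Let $Q_0=[C_{\mathrm{in}}]$, and let $\card$ be $1$ on $[C_{\mathrm{acc}}]$ and $0$ elsewhere. This instance can be built from $w$ in logarithmic space.

Starting from the complete graph with $m$ nodes labeled by $[C_{\mathrm{in}}]$, each broadcast performs one step of the machine. So the instance is positive if the machine accepts.

Conversely, consider an execution that reaches $\card$. No rule changes the position of a node, so there is exactly one node per position throughout. As $Q_0$ has one state per position, the execution starts with the labels $[C_{\mathrm{in}}]$. When the labels are $[C]$, only the node holding the head can broadcast. If the addressed cell is one of its neighbors, the new labels are $[C']$, where $C'$ is the successor of $C$. Otherwise no node holds the head any more, and no broadcast is ever possible again. This second case cannot occur, because $\card$ requires a head. The execution therefore follows the computation from $C_{\mathrm{in}}$ to $C_{\mathrm{acc}}$, and the machine accepts.
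\qed
\end{proof}

The upper bound is a nondeterministic search, as in \cite{DSTZ}.

\begin{theorem}
CRP is \pspace-complete.
\end{theorem}

\begin{proof}
An execution reaching $\card$ has $K=\sum_q\card(q)$ nodes. Since movement can produce any set of edges, we store only the vector $u\in\{0,\ldots,K\}^Q$ that counts the nodes in each state. First guess a vector with sum $K$ that vanishes outside $Q_0$. To simulate a movement followed by a broadcast, guess a message $a$ and, for each move in $M(Q,a)$, the number of nodes that make it. Check that exactly one node broadcasts and that, for each $q$, the numbers on the moves with source $q$ add up to $u(q)$. Adding up the numbers by target gives the next vector. Accept when $u=\card$.

All numbers are at most $K$, so this uses polynomial space, and $\npspace=\pspace$ by Savitch's theorem \cite{Sav}. Hardness is Proposition~\ref{prop:pspace}.
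\qed
\end{proof}

\section{Conclusion}

We have reproved the three completeness results of \cite{DSTZ}. The \ptime\ and \np\ upper bounds come from one observation: a diagram is realized by any family of its paths that contains a sender for each round and reaches each final state. The same observation shows that every reachable set of labels is reachable with at most $2|Q|$ nodes. For cardinality queries, asking for one node per tape cell and for a surviving head is enough to force a faithful simulation of a Turing machine.

\end{document}
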